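\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\begin{document}

\catchline{}{}{}{}{}

\title{EXACT $\Lambda$CDM EXPANSION FROM VARYING MASSES IN A FUTURE-COMPLETE FIVE-DIMENSIONAL DUST UNIVERSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\begin{abstract}
It has been proposed that varying masses in Wesson's Space-Time-Matter theory can accelerate a universe that contains only dust. Here I prove this with exact solutions of all the field equations, and determine which late-time expansion laws occur. Particles follow five-dimensional null geodesics and measure the expansion in their own Compton units. I give in closed form a solution with positive density and no cosmological constant in which they see exactly the flat $\Lambda$CDM history, from the big bang to the infinite future. It is free of shell crossings, globally hyperbolic and future causally geodesically complete. Such a solution exists for every expanding big-bang history whose deceleration parameter is bounded at early times and lies in $[-1,0]$ at late times. Conversely, without shell crossings, no other limiting value is possible for particles that move outwards in the extra dimension. Under one further boundedness condition, all of them see exponential expansion.
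\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

A large extra dimension offers a geometrical alternative to dark energy. Among the five-dimensional (5D) proposals is Wesson's Space-Time-Matter theory (STM)\cite{wesson/1984,overduin/1997}, in which the fifth dimension is tied to rest mass. Particles that are massive in four dimensions (4D) may then move on 5D null geodesics\cite{seahra/2001}, and their masses in general vary\cite{deleon/2003}.

Cosmic acceleration has been obtained in STM in several ways. Ricci-flat solutions have been reconstructed from a given dark energy equation of state, with our universe taken as a slice of constant fifth coordinate\cite{xu/2006}. Accelerating models have been found on moving hypersurfaces\cite{deleon/2006} and from an ansatz for the extradimensional scale factor\cite{zaregonbadi/2019}. In these works the bulk is empty, and the 4D observers are not required to fall freely in 5D. Fukui, Seahra and Wesson\cite{fukui/2001} suggested that galaxies follow comoving 5D null geodesics, and showed in a vacuum model that they would see a Hubble-like expansion. Directional acceleration in inhomogeneous higher-dimensional dust has also been discussed\cite{chatterjee/2011}.

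My starting point is the work of Moraes\cite{moraes/2015}, who filled the 5D universe with dust and applied the null condition $dS^2=0$. For one choice of parameters he found a transition from deceleration to acceleration, with no cosmological constant (CC). That solution, however, does not satisfy the off-diagonal field equation (FE), as I show in Section \ref{sec:fes}. Moreover, the quantity that accelerates there is a coordinate velocity $dr/dt$, rather than the separation of comoving particles. Whether the mechanism works is therefore left open by that analysis.

In this paper I show that it does work, with the same matter content and the same null condition. It produces the whole $\Lambda$CDM history, and a large class of others, in globally well-behaved space-times. I also show that the absence of shell crossings restricts the late-time expansion to the range between coasting and de Sitter. To my knowledge, neither the global existence result nor its converse has appeared before.

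Several tools are borrowed. Solutions with $\sigma^2$ quadratic in time, $\sigma$ being the spatial scale factor, are known for 5D dust\cite{chatterjee/1993} and vacuum\cite{fukui/2001}. Conditions against shell crossing go back to Hellaby and Lake\cite{hellaby/1985}. Reconstruction of a dust model from null data is familiar from the 4D Lema\^{\i}tre--Tolman inverse problem\cite{mustapha/1997,yoo/2008}, where the data lie on a past light cone.

Section \ref{sec:stm} defines the masses and scale factors. Section \ref{sec:fes} solves the FEs and gives a completeness criterion. Section \ref{sec:null} contains the main results, which are discussed in Section \ref{sec:dis}.

\section{Mass and expansion in the Space-Time-Matter theory}\label{sec:stm}

I use units with $c=G=1$ and the metric
\begin{equation}\label{eqn:metric}
dS^2=dt^2-\sigma^2(t,m)\,d{\bf x}^2-\varsigma^2(t,m)\,dm^2,\qquad {\bf x}\in\mathbb{R}^3 .
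\end{equation}
The FEs are $G_{AB}=8\pi\rho\,U_AU_B$, with $U=\partial_t$. Since dust moves on geodesics, the unit lapse is no restriction. Dots and daggers denote derivatives with respect to $t$ and $m$. The letter $C$ stands for positive constants that may change from line to line.

By a {\it trajectory} I mean a null curve with fixed ${\bf x}$, so that $\varsigma|dm|=dt$. It is a geodesic, because the surfaces of constant ${\bf x}$ are two-dimensional and totally geodesic. Its 4D proper time is $t$. If $\lambda$ is an affine parameter, the 4D rest mass of a test particle on it is\cite{deleon/2003} $M=\varsigma|dm/d\lambda|=dt/d\lambda$. Unlike $m$, this quantity does not depend on how the fifth dimension is labelled. The geodesic equation gives
\begin{equation}\label{eqn:mass}
\frac{\dot M}{M}=-\frac{\dot\varsigma}{\varsigma}.
\end{equation}

Following Fukui, Seahra and Wesson\cite{fukui/2001}, I consider the particles that share one function $m(t)$ and differ in ${\bf x}$. Their separations are proportional to $a(t)=\sigma(t,m(t))$. Along the trajectory, I define
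\begin{equation}\label{eqn:defs}
H=\frac{\dot a}{a},\quad q=-\frac{a\ddot a}{\dot a^2},\quad N=\ln a,\quad \nu=-\frac{d\ln M}{dN},\quad \Omega=\frac{8\pi\rho}{3H^2}.
\end{equation}

Rods and clocks made of these particles scale with the Compton wavelength $1/M$. As usual in variable-mass theories\cite{dicke/1962,wetterich/2013}, the scale factor and the time that they measure are
\begin{equation}\label{eqn:units}
\tilde a=Ma,\qquad d\tau=M\,dt .
\end{equation}
I call these {\it particle units}, and write $\tilde H$ and $\tilde q$ for the Hubble and deceleration parameters of $\tilde a(\tau)$. In particle units the masses are constant, as they are in the standard model.

\section{The field equations and their regular cosmological solutions}\label{sec:fes}

Let $F=\sigma^\dagger/\varsigma$. The $04$, $44$, spatial and $00$ components of the FEs read\cite{binetruy/2000}
\begin{equation}\label{eqn:fe1}
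\dot F=0,\qquad \sigma\ddot\sigma+\dot\sigma^2=F^2,
\end{equation}
\begin{equation}\label{eqn:fe2}
2\frac{\ddot\sigma}{\sigma}+\frac{\ddot\varsigma}{\varsigma}+\frac{\dot\sigma^2-F^2}{\sigma^2}+2\frac{\dot\sigma\dot\varsigma-F^\dagger}{\sigma\varsigma}=0,
\end{equation}
\begin{equation}\label{eqn:fe3}
\frac{\dot\sigma^2-F^2}{\sigma^2}+\frac{\dot\sigma\dot\varsigma-F^\dagger}{\sigma\varsigma}=\frac{8\pi}{3}\rho .
\end{equation}
The solution of Moraes\cite{moraes/2015} has $\sigma\propto t^\eta m$ and $\varsigma=\sigma^n$, with $n\neq1$. This gives $F\propto t^{\eta(1-n)}m^{-n}$, which violates $\dot F=0$ whenever $\eta\neq0$.

In terms of $X=\sigma^2$ and $Y=\sigma\varsigma$, Eqs.~(\ref{eqn:fe1}) and (\ref{eqn:fe2}), together with the definition of $F$, are equivalent to
\begin{equation}\label{eqn:lin}
F=F(m),\qquad X^\dagger=2FY,\qquad \ddot X=2F^2,\qquad \ddot Y=2F^\dagger .
\end{equation}
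Define
\begin{equation}\label{eqn:muD}
\mu=\tfrac14\dot X^2-F^2X,\qquad D=\tfrac12\dot X\dot Y-F^2Y-F^\dagger X .
\end{equation}
Differentiation shows that both are independent of $t$ and that $\mu^\dagger=2FD$. Eq.~(\ref{eqn:fe3}) becomes $8\pi\rho=3D/(XY)$.

\subsection{Absence of shell crossings}\label{ss:reg}

I call a solution {\it regular} if each shell $m$ starts with $\sigma=0$ at some bang time $t_b(m)$, and has $\sigma,\varsigma,\rho>0$ for all $t>t_b(m)$. In particular, shell crossings, where $\varsigma=0$, never occur after the bang. With the age $T=t-t_b$, one has
\begin{equation}\label{eqn:quad}
X=2bT+F^2T^2,\qquad Y=Y_0+Y_1T+F^\dagger T^2,
\end{equation}
where $b$, $Y_0$ and $Y_1$ depend on $m$. Here $\mu=b^2$ and $D=bY_1-F^2Y_0$.

Positivity of $X$ and $Y$ at small and large $T$ requires $b,Y_0,F^\dagger\geq0$. Given these, $D>0$ forces $b,Y_1>0$, so that $X,Y>0$ for all $T>0$. Regularity is therefore equivalent to
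\begin{equation}\label{eqn:reg}
b>0,\qquad D>0,\qquad Y_0\geq0,\qquad F^\dagger\geq0 .
\end{equation}
Being a simple root of $X$, $t_b$ is smooth. From $X^\dagger=2FY$ at $T=0$, and from the properties of $\mu$, one finds
\begin{equation}\label{eqn:mono}
b\,t_b^\dagger=-FY_0,\qquad b\,b^\dagger=FD,\qquad \dot\sigma=\sqrt{F^2+b^2/\sigma^2}>|F| .
\end{equation}

\subsection{Global hyperbolicity and completeness}\label{ss:complete}

\noindent{\bf Completeness criterion.} {\it Suppose that a regular solution on $0<m<\infty$ contains the trajectory $m=t$, $0<t<\infty$. If $F\to-\infty$ as $m\to0$ and $F>0$ somewhere, then the region $T>0$ is globally hyperbolic, and all its causal geodesics are future complete.}

\medskip
First, $t$, $\sigma$ and $T$ all increase on future-directed causal curves. Indeed, $\varsigma|dm|\leq dt$ gives $d\sigma\geq(\dot\sigma-|F|)dt$. Also, $D>0$ implies $bY\geq Y_0(b+F^2T)=Y_0\sigma\dot\sigma$, so that
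\begin{equation}
\frac{|t_b^\dagger|}{\varsigma}=\frac{|F|Y_0\sigma}{bY}\leq\frac{|F|}{\dot\sigma}<1 .
\end{equation}

Second, for $T_0>0$ the set ${\cal K}=\{(t,m):t\geq t_0,\ T\geq T_0,\ \sigma\leq\sigma_0\}$ is compact. By (\ref{eqn:quad}), $b$ and $|F|$ are bounded on ${\cal K}$, so $m$ stays away from $0$. Choose $m_1$ with $F_1=F(m_1)>0$. For $m\geq m_1$, the functions $F$, $b$ and $-t_b$ are non-decreasing, by (\ref{eqn:reg}) and (\ref{eqn:mono}).

Suppose that $m$ is unbounded on ${\cal K}$. Then all three functions are bounded, the last because $F_1(t_0-t_b)\leq FT\leq\sigma_0$ there. Hence $X$ is bounded on the half-line $t=m_1$, $m\geq m_1$. On this half-line $T\geq T_1=m_1-t_b(m_1)>0$. On the trajectory $\varsigma=1$, so that $Y=\sigma\geq FT$, while $T\leq m+C$. Since $Y/T^2$ decreases with $T$ at fixed $m$,
\begin{equation}
X^\dagger(m_1,m)=2FY(m_1,m)\geq\frac{2F_1^2T_1^2}{m+C}.
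\end{equation}
The integral of this diverges, which is a contradiction. Thus $m$ lies in a compact interval, and $T\leq\sigma_0^2/2b$ completes the proof of compactness.

A causal curve whose projection stays in ${\cal K}$ has bounded $t$, $dm/dt$ and $d{\bf x}/dt$, and so has a future endpoint. Therefore $\sigma\to\infty$ on every future-inextendible causal curve. The same bounds show that causal diamonds have compact closure. As $t$ is a time function, this implies global hyperbolicity\cite{beem/1996}.

Finally, along a causal geodesic put $E=dt/d\lambda$, $P_4=\varsigma\,dm/d\lambda$ and $P=\sigma|d{\bf x}/d\lambda|$. The geodesic equations are
\begin{equation}
\frac{dE}{d\lambda}=-\frac{\dot\sigma}{\sigma}P^2-\frac{\dot\varsigma}{\varsigma}P_4^2,\qquad
\frac{dP_4}{d\lambda}=\frac{F}{\sigma}P^2-\frac{\dot\varsigma}{\varsigma}EP_4 .
\end{equation}
Differentiating $d\sigma/d\lambda=\dot\sigma E+FP_4$ and using (\ref{eqn:fe1}) and (\ref{eqn:fe3}) gives
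\begin{equation}\label{eqn:concave}
\frac{d^2\sigma}{d\lambda^2}=-\frac{b^2}{\sigma^3}\left(E^2-P_4^2+P^2\right)-\frac{8\pi}{3}\rho\sigma P_4^2\leq0 .
\end{equation}
So $\sigma$ grows at most linearly in $\lambda$. Since $\sigma\to\infty$, the range of $\lambda$ is infinite, and the criterion is proved.

\section{Implications of the null condition}\label{sec:null}

Take a trajectory with $\dot a>0$. By (\ref{eqn:mono}), this inequality is automatic in a regular solution. Relabel the shells that it crosses so that $m=t$ on it. Then Wesson's condition $d^2m/dt^2=0$ holds, and on the trajectory
\begin{equation}
\sigma=a,\qquad \varsigma=1,\qquad \dot\sigma=\dot a-F,\qquad \dot\varsigma=\nu H .
\end{equation}
With $u=t-m$, the last two equations in (\ref{eqn:lin}) integrate to
\begin{equation}\label{eqn:X}
\sigma^2=a^2+2a(\dot a-F)u+F^2u^2,
\end{equation}
\begin{equation}\label{eqn:Y}
\sigma\varsigma=a+[(1+\nu)\dot a-F]u+F^\dagger u^2,
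\end{equation}
in which $a$, $\dot a$ and $\nu$ are evaluated at the argument $m$. The remaining equation, $X^\dagger=2FY$, holds identically at orders $u^0$ and $u^2$. At order $u$ it reads $aF^\dagger+(2+\nu)\dot aF=(1-q)\dot a^2$. Along the trajectory, this is
\begin{equation}\label{eqn:F}
\frac{d}{dt}\left(\frac{a^2F}{M}\right)=\frac{a}{M}\frac{d}{dt}(a\dot a).
\end{equation}
Evaluating (\ref{eqn:muD}) at $u=0$ now gives $D=a\dot a^2(q+\nu)$, that is,
\begin{equation}\label{eqn:law}
q=\Omega-\nu .
\end{equation}
This is the exact relation between mass variation and expansion, and it is a form of the null Raychaudhuri equation. The expansion $a(t)$ accelerates precisely when $\nu>\Omega$. Equivalently, $d\ln(M\dot a)/dN=-\Omega$, so $M\dot a$ decreases when the density is positive.

It remains to express regularity in terms of the data on the trajectory. Put $\zeta=1-2F/\dot a$. From (\ref{eqn:X}), (\ref{eqn:F}) and (\ref{eqn:law}),
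\begin{equation}\label{eqn:muF}
\mu=a^2\dot a^2\zeta,\qquad F^\dagger=\frac{\dot a^2}{2a}\left[\nu+(2+\nu)\zeta-2\Omega\right],
\end{equation}
\begin{equation}\label{eqn:zeta}
\frac{d\zeta}{dN}=\Omega-(2+2\nu-\Omega)\zeta .
\end{equation}
Regularity requires $\zeta>0$, and I then write $\xi=\sqrt\zeta$. The zeros of (\ref{eqn:X}) lie at $u=-2/[H(1\pm\xi)^2]$, the earlier one being absent if $\xi=1$. The later one is the bang, where $b=a\dot a\xi>0$. So the trajectory meets each shell at the age
\begin{equation}\label{eqn:age}
T=\frac{2}{H(1+\xi)^2}.
\end{equation}
Setting $u=-T$ in (\ref{eqn:Y}) gives
\begin{equation}\label{eqn:Y0}
Y_0=\frac{2a}{(1+\xi)^4}\left[(1-2\nu)\xi+4\xi^2+\xi^3-2\Omega\right].
\end{equation}
Comparison with (\ref{eqn:reg}) proves the following.

\medskip
\noindent{\bf Result 1.} {\it Let $a(t)$ and $M(t)$ be smooth and positive, with $\dot a>0$. The solutions that have these data on a trajectory are, on the shells that it crosses, exactly (\ref{eqn:X}) and (\ref{eqn:Y}), with $F$ any solution of (\ref{eqn:F}). Such a solution is regular if and only if, at all times, $\Omega=q+\nu>0$, $\zeta>0$ and}
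\begin{equation}\label{eqn:P}
2\Omega\leq(1-2\nu)\xi+4\xi^2+\xi^3,
\end{equation}
\begin{equation}\label{eqn:Q}
2\Omega\leq\nu+(2+\nu)\xi^2 .
\end{equation}

Note that (\ref{eqn:P}) and (\ref{eqn:Q}) both hold whenever
\begin{equation}\label{eqn:suff}
0\leq\nu\leq1\quad\mbox{and}\quad\zeta\geq\max(1,\Omega),
\end{equation}
since their right-hand sides are then at least $4\xi^2$ and $2\xi^2$.

\subsection{Implications for the $\Lambda$CDM history}\label{ss:lcdm}

After constant rescalings of $\tau$ and $\tilde a$, the flat $\Lambda$CDM history is
\begin{equation}\label{eqn:lcdm}
\tilde a^3=\cosh\tau-1,\qquad 0<\tau<\infty .
\end{equation}
Choose $M=1/\tilde a$. Then
\begin{equation}\label{eqn:lcdm1}
a=\tilde a^2,\qquad t=\int_0^\tau\tilde a\,d\tau',\qquad \dot a=\frac{2\sinh\tau}{3\tilde a^2},\qquad \nu=\frac12,\qquad q=\frac{\tilde q}{2}.
\end{equation}
Since $1+\tilde q=3/(\cosh\tau+1)$, Eq.~(\ref{eqn:law}) gives a positive density on the trajectory:
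\begin{equation}\label{eqn:lcdm2}
\Omega=\frac{3}{2(\cosh\tau+1)}\leq\frac34,\qquad \rho=\frac{1}{4\pi\tilde a^5}.
\end{equation}
Eq.~(\ref{eqn:F}) becomes $d(\tilde a^5F)/d\tau=\frac23(\cosh\tau-1)\cosh\tau$. With an integration constant $K$,
\begin{equation}\label{eqn:lcdm3}
F=\frac{(\cosh\tau-2)\sinh\tau+\tau-K}{3\tilde a^5},\qquad
\zeta=\frac{\sinh\tau-\tau+K}{(\cosh\tau-1)\sinh\tau}.
\end{equation}

Take $K\geq2$. Then $\frac15\sinh\tau-\tau+K\geq\tau^3/30-4\tau/5+2>0$, so the numerator of $\zeta$ exceeds $\frac45\sinh\tau$. It follows that
\begin{equation}
\zeta>\frac{4}{5(\cosh\tau-1)}>\frac{8}{15}\,\Omega .
\end{equation}
Condition (\ref{eqn:P}) holds because $4\zeta>2\Omega$. Condition (\ref{eqn:Q}) holds because $\frac12+\frac52\zeta>\frac12+\frac43\Omega\geq2\Omega$. Moreover, $F\to-\infty$ as $\tau\to0$, and $F>0$ at large $\tau$, so the completeness criterion applies.

\medskip
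\noindent{\bf Result 2.} {\it For each $K\geq2$, Eqs.~(\ref{eqn:X}) and (\ref{eqn:Y}), with (\ref{eqn:lcdm1}) and (\ref{eqn:lcdm3}), define a regular dust solution with no CC. It is globally hyperbolic and future causally geodesically complete. The particles on $m=t$ measure, in particle units, exactly the $\Lambda$CDM history (\ref{eqn:lcdm}) for all $\tau>0$.}

\medskip
Because $q=\tilde q/2$, the transition to acceleration occurs at $\cosh\tau=2$ in both systems of units, and the acceleration lasts forever in both.

The $\Lambda$CDM law can also be imposed on $a(t)$ itself, up to any finite time $t_*$. One may even take $\Omega$ to be its usual matter density parameter. Then $q=\frac32\Omega-1$ and $\nu=1-\Omega/2$. Choosing $F(t_*)=0$, Eq.~(\ref{eqn:F}) gives $F<0$ at earlier times, since $a\dot a$ increases. So (\ref{eqn:suff}) holds, and the solution is regular on $0<m<t_*$.

\subsection{Implications for general expansion histories}\label{ss:general}

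\noindent{\bf Result 3.} {\it Let $\tilde a(\tau)$ be smooth for $\tau>0$, with $d\tilde a/d\tau>0$ and $\tilde a\to0$ as $\tau\to0$. Suppose that $\tilde q$ is bounded near $\tau=0$, and that $-1\leq\tilde q\leq0$ for all $\tau$ beyond some $\tau_1>0$. Then $\tilde a(\tau)$ is, for all $\tau>0$, the history in particle units of a trajectory in a regular, globally hyperbolic, future causally geodesically complete dust solution. On this trajectory $F>0$ at late times.}

\medskip
This covers a radiation era before the matter era, and any behaviour at intermediate times, including phantom episodes.

To prove it, I choose a smooth function $0<\theta(\tau)\leq1$ and define $a$, $M$ and $t$ by
\begin{equation}
d\ln a=\frac{d\ln\tilde a}{\theta},\qquad M=\frac{\tilde a}{a},\qquad t=\int_0^\tau\frac{d\tau'}{M}.
\end{equation}
Then $\nu=1-\theta\geq0$. So $M$ is non-increasing, and $t$ ranges over $(0,\infty)$. Since $\dot a=\theta^{-1}d\tilde a/d\tau$, Eq.~(\ref{eqn:law}) reads
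\begin{equation}\label{eqn:theta}
\Omega=1-(1-\tilde q)\theta+\frac{d\theta}{d\ln\tilde a}.
\end{equation}

{\it Choice of the mass variation.} For $\tau\geq\tau_1$ set
\begin{equation}
\Omega_*=\frac12\left[\frac{\tilde a(\tau_1)}{\tilde a}\right]^{12},\qquad
\theta_*=\tilde H\tilde a^2\int_\tau^\infty\frac{1-\Omega_*}{\tilde a^2}\,d\tau' .
\end{equation}
In this range $\tilde H$ is non-increasing and $\tilde a\tilde H$ is non-decreasing. Hence $\tilde a\to\infty$, and
\begin{equation}
1\leq\frac{\tilde H(\tau)}{\tilde H(\tau')}\leq\frac{\tilde a(\tau')}{\tilde a(\tau)}\qquad\mbox{for }\tau'\geq\tau .
\end{equation}
Using $\tilde a$ as the integration variable, one sees that the integral converges and that
\begin{equation}\label{eqn:thetab}
\frac14\leq\frac{1-\Omega_*}{2}\leq\theta_*\leq1 .
\end{equation}
Differentiation shows that $\theta_*$ and $\Omega_*$ satisfy (\ref{eqn:theta}).

Let $\tau_2=\tau_1+1$. Choose a constant $0<\theta_0\leq1/4$ such that $\theta_0|\tilde q|\leq1/2$ on $(0,\tau_2]$. For $\theta=\theta_0$, Eq.~(\ref{eqn:theta}) gives a function $\Omega_0$ with $1/4\leq\Omega_0\leq3/2$ on that interval. Let $\chi$ be smooth and non-decreasing, equal to $0$ for $\tau\leq\tau_1$ and to $1$ for $\tau\geq\tau_2$. I take $\theta=(1-\chi)\theta_0+\chi\theta_*$. Then
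\begin{equation}
\Omega=(1-\chi)\Omega_0+\chi\Omega_*+(\theta_*-\theta_0)\frac{d\chi}{d\ln\tilde a},
\end{equation}
which is positive and bounded.

{\it Regularity at early times.} Let $t_1$ and $t_2$ correspond to $\tau_1$ and $\tau_2$. Solve (\ref{eqn:F}) by
\begin{equation}
F=\frac{M}{a^2}\left[\int_{t_2}^t\frac aM\frac{d(a\dot a)}{dt'}\,dt'-K\right].
\end{equation}
On $(0,t_1]$ one has $q=\theta_0\tilde q\leq1/2$, so $a\dot a$ increases. Consequently, on $(0,t_2]$ the integral is bounded above by some $K_0$, and $a^2\dot a/M$ is bounded. Therefore, for $K>K_0$,
\begin{equation}
\zeta\geq1+\frac{2(K-K_0)M}{a^2\dot a}\geq1+\frac{K-K_0}{C},
\end{equation}
with $C$ independent of $K$. For large $K$, condition (\ref{eqn:suff}) holds on all of $(0,t_2]$. Also, $F\leq-(K-K_0)M/a^2\to-\infty$ as $t\to0$.

{\it Regularity at late times.} For $t\geq t_2$ one has $\Omega=\Omega_*$, and (\ref{eqn:thetab}) gives $0\leq2\nu\leq1+\Omega$. While $\zeta>0$, Eq.~(\ref{eqn:zeta}) then implies $d\zeta/dN\geq-3\zeta$. Since $dN\leq4\,d\ln\tilde a$, the product $\zeta\tilde a^{12}$ is non-decreasing. So the inequality $\zeta\geq\Omega$, valid at $t_2$, persists forever.

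This gives (\ref{eqn:Q}) at once. It also gives (\ref{eqn:P}), whose right-hand side is at least $-\Omega\xi+4\xi^2+\xi^3\geq4\xi^2$.

Finally, suppose that $F\leq0$ at all times. Then $\mu$ is non-increasing, because $\mu^\dagger=2FD$. But $\zeta\geq1$, so $\mu\geq a^2\dot a^2$. This diverges, because $a\to\infty$ and $\dot a\geq d\tilde a/d\tau$, which is non-decreasing at late times. Hence $F$ becomes positive, and it stays so because $F^\dagger\geq0$. The completeness criterion now finishes the proof.

\subsection{Implications for the fate of the expansion and of the masses}\label{ss:fate}

I now turn to the converse. Orient $m$ along the motion, and call a trajectory {\it outgoing} if $F>0$ at some point of it. This means that it moves towards shells with larger $\sigma$ at equal $t$.

\medskip
\noindent{\bf Result 4.} {\it In any regular solution, the following hold as $t\to\infty$ on every outgoing trajectory that exists for all late $t$.}
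\begin{itemize}
\item[(i)] {\it $t/C\leq a\leq Ct^2$ and $1/(Ct)\leq M\leq C/\dot a$.}
\item[(ii)] {\it Both $\tau$ and $\tilde a$ diverge, and $\tilde H\leq C$. If $\tilde H>0$ at late times, then $\limsup\tilde q\geq-1$ and $\liminf\tilde q\leq0$.}
\item[(iii)] {\it If $t_b-2b/F^2$ is bounded below on the shells crossed at late times, there is a constant $0<H_\infty<\infty$ such that}
\begin{equation}\label{eqn:dS}
Mt\to\frac1{H_\infty},\qquad \frac{\ln\tilde a}{\tau}\to H_\infty .
\end{equation}
\end{itemize}

Results 3 and 4 together show that the possible limits of $\tilde q$ on outgoing trajectories form exactly the interval $[-1,0]$. An Einstein--de Sitter future and a big rip are both excluded.

{\it Proof of (i).} Once positive, $F$ is positive and non-decreasing, so $0<\xi<1$. By (\ref{eqn:mono}), $\dot a=\dot\sigma+F>2F\geq1/C$. By the same equations, $dT/dt=1-t_b^\dagger\geq1$ along the trajectory. Eq.~(\ref{eqn:age}) gives $H<2/T\leq2/(t-C)$. These prove the bounds on $a$. The upper bound on $M$ holds because $M\dot a$ decreases.

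For the lower bound on $M$, consider $r=FT/a=(1-\xi)/(1+\xi)$. It obeys
\begin{equation}
\frac{d\ln r}{dN}\geq\frac{1}{HT}-1=\frac{(1+\xi)^2}{2}-1 .
\end{equation}
The right-hand side is at least $1/8$ whenever $r\leq1/3$, that is, whenever $\xi\geq1/2$. As $N\to\infty$, it follows that $\xi\leq1/2$ at all late times.

With $\theta=1-\nu=d\ln\tilde a/dN$, Eq.~(\ref{eqn:zeta}) reads
\begin{equation}
2\xi\frac{d\xi}{dN}=(1+\xi^2)\Omega-(4-2\theta)\xi^2 .
\end{equation}
Bounding $\Omega$ by (\ref{eqn:P}) gives
\begin{equation}
4\frac{d\xi}{dN}\leq2\theta(1+\xi)^2-(1-\xi^2)(1+4\xi+\xi^2),
\end{equation}
which can be rearranged as
\begin{equation}\label{eqn:key}
\frac{d}{dN}\left(\ln\tilde a+\frac{2}{1+\xi}\right)\geq\frac12+\frac{\xi(2-3\xi-\xi^2)}{2(1+\xi)} .
\end{equation}
The last term is non-negative for $\xi\leq1/2$. Integration yields
\begin{equation}\label{eqn:half}
\tilde a\geq a^{1/2}/C ,
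\end{equation}
and therefore $M=\tilde a/a\geq1/(Ct)$.

{\it Proof of (ii).} The divergence of $\tilde a$ and $\tau$ follows from these two inequalities. Since $\dot Y>0$ and $\dot\sigma<\dot a$, one has $\dot\varsigma/\varsigma>-\dot\sigma/\sigma>-H$. Hence
\begin{equation}
\tilde H=\frac{H-\dot\varsigma/\varsigma}{M}<\frac{2H}{M}<\frac{4}{TM}\leq C .
\end{equation}
If $\tilde q\leq-1-\delta$ at late times, for some $\delta>0$, then $\tilde H\geq\tilde a^\delta/C$, which contradicts this bound.

If instead $\tilde q\geq\delta$ at late times, then $d\tilde a/d\tau\leq C\tilde a^{-\delta}$. The conformal time $\int d\tau/\tilde a$ then grows at least like $\tilde a^\delta$. But conformal time is the same in both systems of units, and by (\ref{eqn:half}),
\begin{equation}
\int\frac{d\tau}{\tilde a}=\int\frac{dN}{\dot a}\leq CN\leq C\ln\tilde a .
\end{equation}
This is again a contradiction.

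{\it Proof of (iii).} Since $t_b$ is non-increasing, the hypothesis makes both $t_b$ and $b/F^2$ bounded. By (\ref{eqn:quad}), the two zeros of $X$ are separated by $2b/F^2$. Their positions, found above (\ref{eqn:age}), give
\begin{equation}\label{eqn:roots}
T=\frac{2}{H(1+\xi)^2}\leq\frac2H\leq\frac{2}{H(1-\xi)^2}=T+\frac{2b}{F^2}.
\end{equation}
Thus $2/H=t+O(1)$, so that $a/t^2$ and $\dot a/t$ have positive finite limits. The product $M\dot a$ decreases, and by (i) it is bounded away from zero. So $Mt$ tends to a positive limit, which I call $1/H_\infty$. Then $\tau\sim H_\infty^{-1}\ln t$ and $\ln\tilde a\sim\ln t$, which proves (\ref{eqn:dS}).

\medskip
The quantity $2b/F^2$ is the age at which a shell passes from $\sigma\propto T^{1/2}$ to $\sigma\propto T$. The hypothesis of (iii) thus asks only that this age and the bang time stay bounded along the extra dimension.

The hypothesis holds in the solution of Result 2. There $m=3\tilde a+O(1)$, $2/H=3\tilde a\tanh(\tau/2)$ and $\xi=O(\tilde a^{-3/2})$. Hence $t_b-2b/F^2=m-2/[H(1-\xi)^2]$ is bounded as $m\to\infty$. Also, every outgoing trajectory of that solution exists for all late $t$, because $\sigma\to\infty$ on it while $H<2/T$. So all of them see exponential expansion, and not just the one used in the construction.

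\section{Discussion}\label{sec:dis}

Varying masses can accelerate a 5D universe that contains only dust, as Moraes\cite{moraes/2015} proposed. The solutions above satisfy all the FEs, the geodesic equation and the null condition. Their density is positive, so the 5D strong and dominant energy conditions hold. They reproduce the $\Lambda$CDM expansion exactly and for all time, along with every other history covered by Result 3.

Results 2 and 3 are reconstructions: the profile of the dust along the fifth dimension is chosen to match a given history. Result 4 involves no such choice. For outgoing particles, the absence of shell crossings alone confines the limiting deceleration parameter to $[-1,0]$. With one more boundedness condition, the expansion is exponential. This is a dust counterpart of the familiar appearance of de Sitter space in the vacuum canonical metric of STM\cite{mashhoon/1994}. The rate $H_\infty$ is an integration constant, and its value is not predicted.

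The choice of units matters for the late-time law. By Result 4(i), $a(t)$ grows at most like $t^2$, so everlasting exponential expansion occurs only in particle units. The existence of the transition does not depend on this choice, as Section \ref{ss:lcdm} shows.

The fate of the masses also differs from the earlier suggestion\cite{moraes/2015} that their variation ceases in a finite time. By (\ref{eqn:law}), $\nu>\Omega>0$ for as long as $a(t)$ accelerates. In case (iii) the masses decay like $1/t$.

These results concern the background expansion seen by test particles. I have not treated the propagation of light through the bulk, the growth of structure or the effective 4D Newton constant. In the units of the 5D metric, the masses vary at about the Hubble rate. A comparison with supernova data, and with local bounds on varying constants, would need those further ingredients.

\end{document}
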